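\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ca}{C_{\rm abs}}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Asymptotically exact Burkholder inequalities]{Asymptotically exact constants in noncommutative Burkholder inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor tending to $1$ as $p\to\infty$, the largest $L^p$-norm of a noncommutative martingale whose conditioned square functions and maximal diagonal term obey prescribed bounds. The estimate is uniform in these bounds, and it is asymptotically attained by classical martingales. In particular, the best constant in the noncommutative Burkholder inequality is $(1+o(1))p/\log p$. The inequality also holds with $(2+o(1))\sqrt p$ in front of the square functions and $(\frac13+o(1))p$ in front of the diagonal term, which leads to a positive answer to a question of Junge and Zeng.
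\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the exact asymptotic form of the Burkholder inequality for noncommutative martingales. We begin with the classical theory. Extending Rosenthal's estimate \cite{Ro} for independent random variables, Burkholder \cite{Bu} showed that for $2\le p<\infty$ every real martingale $f$ satisfies
\begin{equation}\label{classical}
\|f\|_p\le \beta_p\Big(\|s(f)\|_p+\big\|\sup_k|df_k|\big\|_p\Big),
\end{equation}
where $s(f)$ is the conditioned square function. The optimal order of $\beta_p$ is $p/\log p$. This is due to Johnson, Schechtman and Zinn \cite{JSZ} for independent differences and to Hitczenko \cite{Hi} in general. A single constant hides the different roles of the two terms, and Pinelis \cite{Pi1} separated them: for all $1\le c\le p$,
\begin{equation}\label{pinelis}
\|f\|_p\le \Ca\Big(\sqrt c\,e^{p/c}\|s(f)\|_p+c\,\big\|\sup_k|df_k|\big\|_p\Big).
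\end{equation}
Exact constants are known in two special situations. For independent differences they come from Poisson variables and grow like $p/(e\log p)$; see \cite{IS,Pi2}. For martingales with continuous paths, the best constant in $\|f\|_p\le z_p\|s(f)\|_p$ was found by Davis \cite{Da}, and $z_p\sim2\sqrt p$; see also \cite{CK}.

The noncommutative theory started with the Burkholder--Gundy inequalities of Pisier and Xu \cite{PX}. Let $(\M,\tau)$ be a noncommutative probability space with a filtration $(\M_n)_{n\ge1}$ and conditional expectations $\Ec_n$, and put $\Ec_0=\Ec_1$. For a martingale $x$ with differences $dx_k$, write $\|x\|_p=\sup_n\|x_n\|_p$ and
\[
s_c(x)=\Big(\sum_k\Ec_{k-1}|dx_k|^2\Big)^{1/2},\qquad s_r(x)=s_c(x^*),\qquad
\|dx\|_{\ell^p(L^p)}=\Big(\sum_k\|dx_k\|_p^p\Big)^{1/p}.
\]
Junge and Xu \cite{JX1} proved that
\begin{equation}\label{nc}
\|x\|_p\le B_p\Big(\|s_c(x)\|_p+\|s_r(x)\|_p+\|dx\|_{\ell^p(L^p)}\Big),\qquad 2\le p<\infty.
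\end{equation}
In \cite{JX3} they replaced the last term by the smaller maximal norm $\|dx\|_{L^p(\ell^\infty)}$, the counterpart of $\|\sup_k|df_k|\|_p$. From now on $B_p$ denotes the least constant in \eqref{nc}. Randrianantoanina \cite{Ra} obtained $B_p=O(p)$. Recently Jiao, Os\k ekowski, Wu and Zuo \cite{JOWZ} established the optimal order $B_p=O(p/\log p)$, which is the starting point of the present work.

Less is known about estimates with two constants. Junge and Zeng obtained the pair $(\sqrt p,p)$ for independent differences \cite{JZ1}, and for martingales when the right-hand side is measured in $L^\infty$ \cite{JZ2}. At the end of \cite[Section 1]{JZ2} they asked whether
\begin{equation}\label{JZ}
\|x\|_p\le \Ca\sqrt p\,\Big\|\Big(\sum_k|dx_k|^2+|dx_k^*|^2\Big)^{1/2}\Big\|_p+F(p)\|dx\|_{\ell^p(L^p)}
\end{equation}
holds for some function $F$, which they expected to be linear. For related results on the spectral norm of random matrices, see \cite{PXZ,Tr}.

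We identify the optimal joint dependence on the two terms, with leading constant $1$. Put $\phi(u)=e^u-1-u$ and, for $S,D>0$,
\[
\Psi_p(S,D)=\inf_{u>0}\left\{\frac{D}{1-e^{-u/p}}+\frac{2S^2}{D}\,\frac{\phi(u)}{u}\right\},
\qquad \delta_p=\Big(\frac{\log p}{p}\Big)^{1/4}.
\]

\begin{theorem}\label{main}
Let $2\le p<\infty$ and $S,D>0$. If $x$ is a noncommutative martingale with $\|s_c(x)\|_p\le S$, $\|s_r(x)\|_p\le S$ and $\|dx\|_{L^p(\ell^\infty)}\le D$, then
\begin{equation}\label{eq:main}
\|x\|_p\le(1+\Ca\delta_p)\,\Psi_p(S,D).
\end{equation}
Conversely, for all $p>2$ and $S,D>0$ there is a real martingale $f$ on a classical probability space with $\|s(f)\|_p\le S$, $\|df\|_{\ell^p(L^p)}\le D$ and
\begin{equation}\label{eq:lower}
\|f\|_p\ge(1+\Ca\delta_p)^{-1}\,\Psi_p(S,D).
\end{equation}
\end{theorem}

Thus, as $p\to\infty$, noncommutativity costs only a factor $1+o(1)$, uniformly in $S$ and $D$. The first consequence sharpens the theorem of \cite{JOWZ}. Let $B_p^*$ be the least constant in \eqref{nc} when the sum of the three terms is replaced by their maximum. Let $W$ be the Lambert function, defined by $W(t)e^{W(t)}=t$.

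\begin{cor}\label{cor1}
As $p\to\infty$,
\[
B_p=(1+o(1))\frac{p}{\log p},\qquad B_p^*=(1+O(\delta_p))\frac{p}{W(p/(2e))}.
\]
The same holds with $\|dx\|_{L^p(\ell^\infty)}$ as the diagonal term, and in the commutative case.
\end{cor}

We have not found these asymptotics in the literature even for classical martingales. They exceed those of the independent case by the factor $e$.

\begin{cor}\label{cor2}
Let $2\le p<\infty$, $S=\max\{\|s_c(x)\|_p,\|s_r(x)\|_p\}$ and $D=\|dx\|_{L^p(\ell^\infty)}$. Then
\begin{align}
\|x\|_p&\le(1+\Ca\delta_p)\Big(2\sqrt p\,S+\frac p3\,D\Big),\label{bernstein}\\
\|x\|_p&\le \Ca\big(\sqrt c\,e^{p/(2c)}S+cD\big),\qquad 1\le c\le p.\label{spectrum}
\end{align}
The factor $2$ in \eqref{bernstein} is asymptotically optimal, whatever the coefficient of $D$. Moreover, \eqref{JZ} holds with $F(p)=\Ca p$.
\end{cor}

We do not determine the best constants for a fixed $p$, nor whether they coincide exactly with the commutative ones. The rate $\delta_p$ is not claimed to be optimal.

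As in \cite{JOWZ}, the proof combines an exponential trace estimate with localization at all scales. The exponential estimate goes back to Oliveira \cite{Ol}, Tropp \cite{Tr} and Junge and Zeng \cite{JZ2}. The localization has to be done differently here, since no constant factor may be lost. We measure the excess of an adapted sequence over a level by the least trace of an increasing sequence that pushes it below that level. The central result, Proposition \ref{key}, says that for a compensated martingale this quantity decays in the level at the classical exponential rate. Its proof uses a potential with two parts. The first is a truncated exponential. The second is a resolvent barrier, in the spirit of \cite{BSS}, and spectral averaging shows that it absorbs the truncation error. When the diagonal term dominates, we use instead a variant of the good-$\lambda$ argument of Jiao, Os\k ekowski and Wu \cite{JOW}.

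Section 2 collects background material. Section 3 contains two operator estimates, which are used in Section 4 to prove the good-$\lambda$ inequality. In Section 5 we integrate over scales. The extremal martingales are constructed in Section 6, and the proofs of the results above are completed in Section 7.

The symbol $\Ca$ stands for an absolute constant, not necessarily the same at each occurrence, and $p_0$ is a sufficiently large absolute constant.

\section{Preliminaries}

Throughout, $\M$ is a von Neumann algebra with a normal faithful tracial state $\tau$. For self-adjoint $A$ we write $A_+$ for its positive part and $\one_I(A)$ for its spectral projections. Scalars are identified with multiples of the identity. We use the following standard facts about self-adjoint $A,B\in\M$; see \cite{FK,Pe,Ru}.
\begin{itemize}
\item If $A\le B$ and $f$ is continuous and nondecreasing, then $\tau f(A)\le\tau f(B)$.
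\item (Klein) If $f$ is convex and $C^1$, then $\tau f(A+B)\ge\tau f(A)+\tau(f'(A)B)$.
\item (Golden--Thompson) $\tau(e^{A+B})\le\tau(e^Ae^B)$.
\end{itemize}
If $A\le B$ in $L^2$, then $\|A_+\|_2\le\|B\|_2$, because $\|A_+\|_2^2=\tau(A_+A)\le\tau(A_+B)$. If $q$ is a projection and $A=A^*\in L^2$, then
\begin{equation}\label{corner}
\|A-qAq\|_2^2=\|(1-q)A\|_2^2+\|qA(1-q)\|_2^2\le2\tau((1-q)A^2).
\end{equation}
For $A\ge0$ with singular value function $\mu_r(A)$ and a projection $e$, we have $\tau(eA)\le\int_0^{\tau(e)}\mu_r(A)\,dr$. For $p>2$ and $A=A^*\in L^p$, Fubini's theorem gives
\begin{equation}\label{layer}
\begin{split}
\int_0^\infty\tau((A-t)_+)\,t^{p-2}dt&=\frac{\|A_+\|_p^p}{p(p-1)},\\
\int_0^\infty\|(A-t)_+\|_2^2\,t^{p-3}dt&=\frac{2\|A_+\|_p^p}{p(p-1)(p-2)}.
\end{split}
\end{equation}

The norm $\|dx\|_{L^p(\ell^\infty)}$ is the infimum of $\|a_1\|_{2p}\|a_2\|_{2p}$ over all factorizations $dx_k=a_1y_ka_2$ with $\sup_k\|y_k\|_\infty\le1$. It is at most $\|dx\|_{\ell^p(L^p)}$, as one sees by taking $a_1=(\sum_k|dx_k^*|^p)^{1/(2p)}$ and $a_2=(\sum_k|dx_k|^p)^{1/(2p)}$. We need the Burkholder--Gundy inequalities with linear constants \cite{PX,JX2}: for $p\ge2$ and self-adjoint $x$,
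\begin{equation}\label{BG}
(\Ca p)^{-1}\|x\|_p\le\Big\|\Big(\sum_kdx_k^2\Big)^{1/2}\Big\|_p\le\Ca p\|x\|_p.
\end{equation}

In Sections 4 and 5 the filtration is indexed by $0\le n\le N$. A \emph{standard martingale} is a self-adjoint $L^p$-martingale $(x_n)_{0\le n\le N}$ with $x_0=0$. For such a martingale we write
\[
v_n=\sum_{k=1}^n\Ec_{k-1}(dx_k^2),\qquad s(x)=v_N^{1/2}.
\]

Finally, we record some properties of $\Psi_p$. It is homogeneous of degree one and increasing in $S$, so
\begin{equation}\label{scal}
\Psi_p(S,tD)\le t\,\Psi_p(S,D),\qquad t\ge1.
\end{equation}
Put
\[
\Lambda(u)=\frac{pD^2+2S^2\phi(u)}{Du},\qquad\psi(u)=(u-1)e^u+1=\int_0^ure^r\,dr.
\]
The minimum of $\Lambda$ is attained at the solution $u_*$ of $2S^2\psi(u_*)=pD^2$. Since $1/y\le1/(1-e^{-y})\le1+1/y$ for $y>0$,
\begin{equation}\label{Lambda}
\Lambda(u_*)\le\Psi_p(S,D)\le D+\Lambda(u_*),\qquad\Lambda(u_*)=\frac{2S^2}{D}(e^{u_*}-1).
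\end{equation}
We have $\phi(u)\ge u^2/2$, and $\phi(u)\le u^2/(2-2u/3)$ for $0<u<3$. With $1/w=1/u-1/3$, the second bound reads $\Lambda(u)\le pD/w+S^2w/D+pD/3$. Hence $2\sqrt pS\le\Lambda(u_*)\le2\sqrt pS+pD/3$, and
\begin{equation}\label{Psibounds}
\max\{D,2\sqrt p\,S\}\le\Psi_p(S,D)\le2\sqrt p\,S+\Big(\frac p3+1\Big)D.
\end{equation}

\section{Two operator estimates}

This section contains the two tools behind the good-$\lambda$ inequality. The first is a form of the Golden--Thompson inequality for a function that vanishes on a half-line. Its error term involves a spectral projection, and the second tool bounds averages of such projections by resolvents.

Here and in Section 4, fix $u>0$ and $0<\delta\le1/2$, and put
\begin{equation}\label{param}
L=\frac{1+u}{\delta},\qquad\kappa=\frac{\phi(u)}{u^2}.
\end{equation}
The function $\phi(r)/r^2=\int_0^1(1-y)e^{ry}dy$ increases on $\R$. Therefore $\kappa\ge1/2$, and $\phi(r)\le\kappa r^2$ for $r\le u$. Also $L\ge2u+2$, $u/L\le\delta$ and $1/L\le2\delta\kappa$. Let $f_0(z)=\phi(z_+)$, so that $f_0'(z)=(e^z-1)_+$.

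\begin{lemma}\label{GT}
Let $H,\xi\in\M$ be self-adjoint with $\|\xi\|_\infty\le u$, and let $P=\one_{(-L-u,\infty)}(H)$. Then
\[
\tau f_0(H+\xi)\le\tau f_0(H)+\tau\Big(f_0'(H)\big(\xi+(1+3\delta)\kappa\xi^2\big)\Big)+2\kappa\,\tau(P\xi^2).
\]
\end{lemma}

\begin{proof}
Put $Q=1-P$. We have $Q(H+\xi)Q\le-LQ$ and $P\xi Q+Q\xi P\le LQ+L^{-1}P\xi Q\xi P$. Hence
\[
H+\xi\le A+\eta,\qquad\text{where}\quad A=PH,\quad\eta=P\xi P+L^{-1}P\xi Q\xi P.
\]
With $y=P\xi P$ we have $\eta\le y+L^{-1}(u^2-y^2)\le u$, because $\|y\|_\infty\le u\le L/2$. Moreover, $\eta=P\xi T$ with $T=P+L^{-1}Q\xi P$, and $\|T^*T\|_\infty\le1+\delta^2$. Thus
\begin{equation}\label{eta}
\phi(\eta)\le\kappa\eta^2=\kappa P\xi TT^*\xi P\le(1+\delta^2)\kappa P\xi^2P.
\end{equation}
The function $g=\exp-f_0$ equals $e^z$ for $z\le0$ and $1+z$ for $z\ge0$, so it is convex and $C^1$. Apply the Golden--Thompson inequality to $\exp$ and Klein's inequality to $g$. This gives
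\begin{align*}
\tau f_0(H+\xi)\le\tau f_0(A+\eta)&\le\tau(e^Ae^\eta)-\tau g(A)-\tau(g'(A)\eta)\\
&=\tau f_0(A)+\tau(f_0'(A)\eta)+\tau(e^A\phi(\eta)).
\end{align*}
Now $f_0(A)=f_0(H)$ and $f_0'(A)=f_0'(H)=Pf_0'(H)$, so
\[
\tau(f_0'(A)\eta)\le\tau\big(f_0'(H)(\xi+2\delta\kappa\xi^2)\big).
\]
Since $Pe^A\le f_0'(H)+P$, the estimate \eqref{eta} yields
\[
\tau(e^A\phi(\eta))\le(1+\delta^2)\kappa\,\tau\big((f_0'(H)+P)\xi^2\big).
\]
Adding these bounds proves the lemma.
\end{proof}

For $b\ge0$ put $h(b)=b(1+b)^{-1}$. This function is operator monotone, and $0\le h(b)\le1$. Inequality \eqref{SA} below is the spectral averaging bound from the theory of random Schr\"odinger operators \cite{SW,CH}; we include its proof.

\begin{lemma}\label{avg}
Let $H=H^*$ and $b\ge0$ belong to $\M$. Let $I$ be a bounded open interval such that $z-H+b\ge L$ for $z\in I$, and put $G_z=(z-H+b)^{-1}$. Then
\[
\int_0^1\one_I\big(H-\omega h(b)\big)\,d\omega\le4\int_IG_z(b+b^2)G_z\,dz.
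\]
\end{lemma}

\begin{proof}
Write $h=h(b)$ and let $\M$ act on a Hilbert space. Fix $\zeta=z+i\varepsilon$ with $z\in I$ and $\varepsilon>0$, and put $R_\omega=(\zeta-H+\omega h)^{-1}$. We first show that every vector $\chi$ satisfies
\begin{equation}\label{SA}
\frac\varepsilon\pi\int_\R\|R_\omega h^{1/2}\chi\|^2d\omega\le\|\chi\|^2.
\end{equation}
The function $g(\omega)=\langle h^{1/2}R_\omega h^{1/2}\chi,\chi\rangle$ is bounded and analytic on $\operatorname{Im}\omega\ge0$. With $y=R_\omega h^{1/2}\chi$ we have
\[
-\operatorname{Im}g(\omega)=\varepsilon\|y\|^2+\operatorname{Im}\omega\,\|h^{1/2}y\|^2,\qquad|g(\omega)|\le\|h^{1/2}y\|\,\|\chi\|.
\]
It follows that $|g(ir)|\le\|\chi\|^2/r$ for $r>0$. The Poisson formula for $-\operatorname{Im}g$ at the point $ir$ then gives
\[
\frac\varepsilon\pi\int_\R\frac{r^2}{\omega^2+r^2}\|R_\omega h^{1/2}\chi\|^2d\omega\le\|\chi\|^2,
\]
and \eqref{SA} follows as $r\to\infty$.

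Next let $G_\zeta=(\zeta-H+b)^{-1}$. We have $R_\omega=G_\zeta+R_\omega(b-\omega h)G_\zeta$ and $b=h^{1/2}(b+b^2)^{1/2}$. Hence
\[
R_\omega\chi=G_\zeta\chi+R_\omega h^{1/2}\chi_1-\omega R_\omega h^{1/2}\chi_2,
\]
where $\chi_1=(b+b^2)^{1/2}G_\zeta\chi$ and $\chi_2=h^{1/2}G_\zeta\chi$. These vectors do not depend on $\omega$, and $\|\chi_2\|\le\|\chi_1\|$. By \eqref{SA},
\[
\frac\varepsilon\pi\int_0^1\|R_\omega\chi\|^2d\omega\le\Big(\sqrt\varepsilon\,L^{-1}\|\chi\|+2\|(b+b^2)^{1/2}G_{z+i\varepsilon}\chi\|\Big)^2.
\]
Integrate over $z\in I$ and let $\varepsilon\to0$. By the spectral theorem,
\[
\liminf_{\varepsilon\to0}\frac\varepsilon\pi\int_I\|R_\omega\chi\|^2dz\ge\langle\one_I(H-\omega h)\chi,\chi\rangle,
\]
so Fatou's lemma finishes the proof.
\end{proof}

\section{\texorpdfstring{A good-$\lambda$ estimate}{A good-lambda estimate}}

We now introduce a substitute for the classical quantity $\E(\max_nZ_n-t)_+$ and prove that it decays exponentially for compensated martingales. All operators in this section are bounded.

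Let $Z=(Z_n)_{0\le n\le N}$ be an adapted self-adjoint sequence with $Z_0=0$, and let $t\ge0$. Call an adapted sequence $0=b_0\le b_1\le\dots\le b_N$ \emph{admissible} for $(Z,t)$ if $Z_n\le t+b_n$ for all $n$. Define
\[
\Gamma(Z,t)=\inf\{\tau(b_N):\ b\text{ is admissible for }(Z,t)\}.
\]
It is immediate that $\Gamma$ is nonincreasing in $t$, that $\Gamma(cZ,ct)=c\,\Gamma(Z,t)$ for $c>0$, and that
\begin{equation}\label{Gamma}
\Gamma(Z+Z',t+t')\le\Gamma(Z,t)+\Gamma(Z',t'),\qquad\tau((Z_N-t)_+)\le\Gamma(Z,t).
\end{equation}
Adding a constant to $b_1,\dots,b_N$ shows that $\Gamma$ is continuous in $(Z,t)$ for the operator norm.

One admissible sequence is the operator version of Skorokhod's reflection. The \emph{reflection of $Z$ at level $t$} is defined by $\hat b_0=0$ and
\[
\beta_k=(Z_k-\hat b_{k-1}-t)_+,\qquad\hat b_k=\hat b_{k-1}+\beta_k.
\]
By functional calculus,
\begin{equation}\label{refl}
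Z_k-\hat b_k\le t,\qquad\beta_k(Z_k-\hat b_k)=t\beta_k.
\end{equation}

\begin{lemma}\label{incr}
If $0=v_0\le v_1\le\dots\le v_N$ is adapted and $0\le r<t$, then
\[
\Gamma(v,t)\le\frac{\|(v_N-r)_+\|_2^2}{2(t-r)}.
\]
\end{lemma}

\begin{proof}
Reflect $v$ at level $t$. By \eqref{refl}, $t\tau(\beta_k)+\tau(\beta_k\hat b_k)=\tau(\beta_kv_k)\le\tau(\beta_kv_N)$. Also $2\tau(\beta_k\hat b_k)\ge\tau(\hat b_k^2)-\tau(\hat b_{k-1}^2)$. Summing over $k$ gives
\[
(t-r)\tau(\hat b_N)\le\tau\big(\hat b_N(v_N-r)_+\big)-\tfrac12\tau(\hat b_N^2)\le\tfrac12\|(v_N-r)_+\|_2^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{key}
Let $u,\delta,L,\kappa$ be as in \eqref{param}. Suppose that $\xi_k\in\M_k$ and $c_k\in\M_{k-1}$ are self-adjoint and satisfy
\[
\|\xi_k\|_\infty\le u,\qquad c_k\ge(1+3\delta)\kappa\,\Ec_{k-1}(\xi_k^2).
\]
Put $Z_n=\sum_{k=1}^n(\xi_k-\Ec_{k-1}\xi_k-c_k)$. Then for all $\alpha\ge0$ and $t\ge4L$,
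\[
\Gamma(Z,\alpha+t)\le16\,t\,e^{4L-t}\,\Gamma(Z,\alpha).
\]
\end{proposition}

\begin{proof}
Let $(b_k)$ be admissible for $(Z,\alpha)$, and let $\beta_k,\hat b_k$ come from the reflection of $Z$ at level $\alpha+t$. Put
\[
m_k=\Ec_{k-1}\xi_k,\quad\sigma_k=\Ec_{k-1}(\xi_k^2),\quad Y_k=Z_k-\hat b_k-\alpha,\quad H_k=Y_{k-1}-m_k-c_k.
\]
Then $H_k\in\M_{k-1}$ and $H_k+\xi_k=Y_k+\beta_k$. Moreover $Y_k\le b_k$, $Y_k\le t$ and $\beta_kY_k=t\beta_k$. Consequently $H_k\le t+u$, and each of $Y_{k-1}$, $H_k$, $H_k+\xi_k$, $Y_k$ is at most $b_{k-1}+2u$.

Let $I=(2u+L,\,t+u+1)$, an interval of length at most $t$, and let $f(z)=f_0(z-3u-2L)$. For $b\ge0$, $Y\le b+2u$ and $z\in I$, the operator $G_z(Y,b)=(z-Y+b)^{-1}$ satisfies $0\le G_z(Y,b)\le1/L$. For such pairs $(Y,b)$ define
\begin{gather*}
F(Y,b)=\int_0^1\tau f\big(Y-\omega h(b)\big)\,d\omega,\qquad
\Phi(Y,b)=\int_I\tau\big((b+b^2)G_z(Y,b)\big)\,dz,\\
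U=F+8\Phi.
\end{gather*}
Clearly $U\ge0$ and $U(Y_0,b_0)=U(-\alpha,0)=0$. We pass from $(Y_{k-1},b_{k-1})$ to $(Y_k,b_k)$ in three steps, writing $b=b_{k-1}$.

\smallskip
\emph{Step 1: the martingale increment.} We claim that
\begin{equation}\label{step1}
U(H_k+\xi_k,b)\le U(Y_{k-1},b).
\end{equation}
Put
\[
\Theta=\int_IG_z(H_k,b)(b+b^2)G_z(H_k,b)\,dz,
\]
a positive element of $\M_{k-1}$. For $0\le\omega\le1$, the operator $H=H_k-\omega h(b)$ belongs to $\M_{k-1}$ and is at most $t+u$. Apply Lemma \ref{GT} to $H-3u-2L$ and $\xi_k$; the projection $P$ there equals $\one_I(H)$. Conditioning on $\M_{k-1}$ and then using Klein's inequality, we get
\begin{align*}
\tau f(H+\xi_k)&\le\tau f(H)+\tau\big(f'(H)(m_k+c_k)\big)+2\kappa\,\tau(\one_I(H)\sigma_k)\\
&\le\tau f\big(Y_{k-1}-\omega h(b)\big)+2\kappa\,\tau(\one_I(H)\sigma_k).
\end{align*}
Integration in $\omega$ and Lemma \ref{avg} give
\begin{equation}\label{F1}
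F(H_k+\xi_k,b)\le F(Y_{k-1},b)+8\kappa\,\tau(\Theta\sigma_k).
\end{equation}
If $G=G_z(H_k,b)$ and $G'=G_z(H_k+y,b)$, then $G'=G+GyG+GyG'yG$. Taking $y=\xi_k$ and then $y=m_k+c_k$, we obtain
\begin{align*}
\Phi(H_k+\xi_k,b)&\le\Phi(H_k,b)+\tau\big(\Theta(m_k+\sigma_k/L)\big),\\
\Phi(Y_{k-1},b)&\ge\Phi(H_k,b)+\tau\big(\Theta(m_k+c_k)\big).
\end{align*}
Since $c_k-\sigma_k/L\ge\kappa\sigma_k$, it follows that
\[
\Phi(H_k+\xi_k,b)\le\Phi(Y_{k-1},b)-\kappa\,\tau(\Theta\sigma_k).
\]
Together with \eqref{F1}, this proves \eqref{step1}.

\smallskip
\emph{Step 2: the reflection.} We claim that
\begin{equation}\label{step2}
U(Y_k,b)\le U(H_k+\xi_k,b)-f'(t-1)\,\tau(\beta_k).
\end{equation}
We may assume $\beta_k\ne0$. The functional $\Phi$ is nondecreasing in its first argument, so only $F$ needs attention. The state $\tau(\,\cdot\,\beta_k)/\tau(\beta_k)$ takes a value at least $t-1$ on $Y_k-\omega h(b)$. As $f'$ is convex and nondecreasing, the inequalities of Klein and Jensen yield
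\begin{align*}
\tau f\big(Y_k+\beta_k-\omega h(b)\big)-\tau f\big(Y_k-\omega h(b)\big)
&\ge\tau\big(f'(Y_k-\omega h(b))\beta_k\big)\\
&\ge f'(t-1)\,\tau(\beta_k).
\end{align*}
This gives \eqref{step2}.

\smallskip
\emph{Step 3: the change of $b$.} We claim that
\begin{equation}\label{step3}
U(Y_k,b_k)\le U(Y_k,b)+16\,t\,\tau(b_k-b).
\end{equation}
By the operator monotonicity of $h$, we have $F(Y_k,b_k)\le F(Y_k,b)$. Fix $z\in I$ and put $A=z-Y_k$, $G=(A+b)^{-1}$ and $G'=(A+b_k)^{-1}$. Then $G'\le G$, so
\[
\tau(b_kG')\le\tau(bG)+L^{-1}\tau(b_k-b).
\]
The identities $bGb=b-A+AGA$ and $b_kG'b_k=b_k-A+AG'A$ give
\[
\tau(b_k^2G')\le\tau(b^2G)+\tau(b_k-b).
\]
Integrating these two bounds over $I$ proves \eqref{step3}.

\smallskip
Summing \eqref{step1}, \eqref{step2} and \eqref{step3} over $k$, we arrive at
\[
f'(t-1)\,\tau(\hat b_N)\le16\,t\,\tau(b_N).
\]
Since $3u+2L+1\le4L-1$, we have $f'(t-1)\ge e^{t-4L+1}-1\ge e^{t-4L}$. It remains to use $\Gamma(Z,\alpha+t)\le\tau(\hat b_N)$ and to take the infimum over $(b_k)$.
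\end{proof}

\section{Integration over scales}

This section provides the moment estimates behind \eqref{eq:main}. Proposition \ref{small} deals with the range $u\le\delta_p^3p$ in the definition of $\Psi_p$, and Proposition \ref{large} will cover the remaining values. Lemma \ref{diag} compares the two diagonal terms.

\begin{proposition}\label{small}
Let $p\ge p_0$, $\delta=\delta_p$ and $0<u\le\delta^3p$. If $x$ is a standard martingale with $\|s(x)\|_p\le S$ and $\|dx\|_{\ell^p(L^p)}\le D$, then
\[
\|(x_N)_+\|_p\le(1+\Ca\delta)\,\frac{pD^2+2S^2\phi(u)}{Du}.
\]
\end{proposition}

\begin{proof}
For fixed $N$, the three norms involved depend continuously on $x_N\in L^p$, so we may assume that $x$ is bounded. By homogeneity we may assume $D=u$. With $L,\kappa$ as in \eqref{param}, the claim is then $\|(x_N)_+\|_p\le(1+\Ca\delta)(p+2\kappa S^2)$. Put
\begin{gather*}
\rho=1-\delta,\qquad K=(1+3\delta)\kappa,\qquad V=S^2/\rho^2,\\
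A=KV+(1+10\delta)p,\qquad t=\delta(1+10\delta)p.
\end{gather*}
We have $L\le2\delta^2p\le t/4$ and $\rho^p\ge e^{-\delta p-\delta^2p}$. Since $\delta^2p=\sqrt{p\log p}$, it follows that
\begin{equation}\label{q}
q:=16\,t\,e^{4L-t}\le32\,p\,e^{-\delta p-2\delta^2p}\le\tfrac12\rho^p.
\end{equation}
For $\lambda>0$ let $X_n^\lambda=x_n-Kv_n/\lambda$, and define
\[
g(\lambda)=\Gamma(X^\lambda,A\lambda),\quad R(\lambda)=\frac K\lambda\,\Gamma(v,\rho V\lambda^2),\quad J(\lambda)=\sum_k\tau\big((|dx_k|-u\lambda)_+\big).
\]
These functions are continuous. The function $g$ is bounded by $\sum_k\|dx_k\|_1$ and vanishes for large $\lambda$.

Fix $\lambda$ and let $T(r)=\max\{-u,\min\{r,u\}\}$. Let $Z$ be the sequence of Proposition \ref{key} built from $\xi_k=T(dx_k/\lambda)$ and $c_k=K\lambda^{-2}\Ec_{k-1}(dx_k^2)$. The operators $y_k=dx_k-\lambda\xi_k$ satisfy $|y_k|=(|dx_k|-u\lambda)_+$, and
\[
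\pm(X_n^\lambda-\lambda Z_n)=\pm\sum_{k\le n}(y_k-\Ec_{k-1}y_k)\le\sum_{k\le n}\big(|y_k|+\Ec_{k-1}|y_k|\big).
\]
Thus $\Gamma(\pm(X^\lambda-\lambda Z),0)\le2J(\lambda)$. By \eqref{Gamma} and Proposition \ref{key} with $\alpha=A-t$,
\[
g(\lambda)\le q\,\Gamma\big(X^\lambda,(A-t)\lambda\big)+4J(\lambda).
\]
The parameters were chosen so that
\[
X^\lambda=X^{\rho\lambda}+\frac{\delta K}{\rho\lambda}\,v,\qquad(A-t)\lambda=A\rho\lambda+\frac{\delta K}{\rho\lambda}\,\rho V\lambda^2.
\]
Hence $\Gamma(X^\lambda,(A-t)\lambda)\le g(\rho\lambda)+R(\lambda)$, and \eqref{q} gives
\[
g(\lambda)\le\tfrac12\rho^pg(\rho\lambda)+R(\lambda)+4J(\lambda).
\]
Integrating against $d\nu=\lambda^{p-2}d\lambda$ and absorbing the first term, which is finite, we obtain
\begin{equation}\label{gint}
\int g\,d\nu\le2\int R\,d\nu+8\int J\,d\nu.
\end{equation}
By \eqref{layer}, $\int J\,d\nu\le u/(p(p-1))$. Lemma \ref{incr} with $r=\rho^2V\lambda^2=S^2\lambda^2$ gives
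\begin{align*}
\int R\,d\nu&\le\frac{K}{2\delta\rho V}\int_0^\infty\tau\big(v_N^2\one_{(S^2\lambda^2,\infty)}(v_N)\big)\lambda^{p-5}d\lambda\\
&=\frac{K\,\tau(v_N^{p/2})}{2\delta\rho V(p-4)S^{p-4}}\le\frac{KV}{2\delta(p-4)}.
\end{align*}

Finally, let $M=A+KV$. Since $x=X^\lambda+Kv/\lambda$, \eqref{Gamma} implies
\[
\tau((x_N-M\lambda)_+)\le g(\lambda)+R(\lambda).
\]
Integrate against $\nu$ and use \eqref{layer}, \eqref{gint}, $KV\le M/2$ and $u\le M$. The result is
\[
\|(x_N)_+\|_p^p\le M^{p-1}\Big(\frac{3p(p-1)KV}{2\delta(p-4)}+8u\Big)\le p^2M^p.
\]
As $p^{2/p}\le1+\Ca\delta$ and $M\le(1+\Ca\delta)(p+2\kappa S^2)$, the proof is complete.
\end{proof}

The next argument uses Cuculescu's projections \cite{Cu} and an $L^2$ estimate of the kind introduced in \cite{JOW}.

\begin{proposition}\label{large}
Let $2<p<\infty$ and $0<\rho<1$. If $x$ is a standard martingale and $a\in L^p$ is a positive operator with $dx_k\le a$ for all $k$, then
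\[
\|(x_N)_+\|_p\le\max\Big\{\frac{\|a\|_p}{1-\rho},\ 2p\,\rho^{-p/2}\|s(x)\|_p\Big\}.
\]
\end{proposition}

\begin{proof}
Fix $t>0$. Put $q_0=1$ and
\[
q_k=q_{k-1}\one_{(-\infty,\rho t]}(q_{k-1}x_kq_{k-1}),\qquad g_k=q_{k-1}-q_k,\qquad e=1-q_N.
\]
The projection $q_k\in\M_k$ commutes with $q_{k-1}x_kq_{k-1}$. Moreover $q_kx_kq_k\le\rho tq_k$ and $g_kx_kg_k\ge\rho tg_k$. By telescoping,
\[
w:=\sum_kq_{k-1}dx_kq_{k-1}=\sum_kg_kx_kg_k+q_Nx_Nq_N.
\]
Since $g_kx_kg_k\le\rho tg_k+g_kag_k$, we get $w\le t+\sum_kg_k(a-(1-\rho)t)_+g_k$. By the orthogonality of martingale differences and \eqref{corner},
\[
\|x_N-w\|_2^2\le2\sum_k\tau\big((1-q_{k-1})\Ec_{k-1}(dx_k^2)\big)\le2\tau(ev_N).
\]
Let $M(r)=r^{-1}\int_0^r\mu_y((x_N)_+)\,dy$, a nonincreasing function. We have
\[
\rho t\,\tau(e)\le\sum_k\tau(g_kx_k)=\tau(ex_N),
\]
so $M(r)\ge\rho t$ for $0<r\le\tau(e)$. Combining these facts gives
\[
\|(x_N-t)_+\|_2\le\Big(2\int_{\{M\ge\rho t\}}\mu_r(v_N)\,dr\Big)^{1/2}+\|(a-(1-\rho)t)_+\|_2.
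\]

We now take norms in $L^2(t^{p-3}dt)$. Write $X=\|(x_N)_+\|_p$. The inequalities of H\"older and Hardy yield
\[
\int_0^1\mu_r(v_N)M(r)^{p-2}dr\le\|s(x)\|_p^2\Big(\frac{pX}{p-1}\Big)^{p-2}\le4\|s(x)\|_p^2X^{p-2}.
\]
Hence, by \eqref{layer},
\[
X^{p/2}\le2p\,\rho^{1-p/2}\|s(x)\|_pX^{p/2-1}+(1-\rho)\Big(\frac{\|a\|_p}{1-\rho}\Big)^{p/2}.
\]
If $X>\|a\|_p/(1-\rho)$, the last term is at most $(1-\rho)X^{p/2}$, and the assertion follows.
\end{proof}

The passage between the two diagonal terms follows an idea of Junge and Xu \cite{JX3}, who used interpolation. We give a direct proof.

\begin{lemma}\label{diag}
Let $2<p<\infty$. If $x$ is a standard martingale with $-a\le dx_k\le a$ for all $k$, then
\[
\|dx\|_{\ell^p(L^p)}\le(1+\Ca\delta_p)\max\big\{\|a\|_p,\ p^{-2}\|x_N\|_p\big\}.
\]
\end{lemma}

\begin{proof}
Let $t>0$, $q=\one_{[0,t]}(a)$ and $z=\operatorname{sgn}(dx_k)(|dx_k|-t)_+$. Since $\|q\,dx_kq\|_\infty\le t$,
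\[
\tau\big(z(dx_k-q\,dx_kq)\big)\ge\tau(|z||dx_k|)-t\tau(|z|)=\|z\|_2^2.
\]
By the Cauchy--Schwarz inequality and \eqref{corner},
\[
\|(|dx_k|-t)_+\|_2^2\le2\tau\big(\one_{(t,\infty)}(a)\,dx_k^2\big).
\]
Sum over $k$ and integrate against $t^{p-3}dt$. Using \eqref{layer}, H\"older's inequality and \eqref{BG}, we get
\[
\|dx\|_{\ell^p(L^p)}^p\le p^2\,\tau\Big(a^{p-2}\sum_kdx_k^2\Big)\le\Ca p^8\,\|a\|_p^{p-2}\big(p^{-2}\|x_N\|_p\big)^2.
\]
It remains to take $p$-th roots.
\end{proof}

\section{Extremal martingales}

In this section we prove \eqref{eq:lower}. The examples are sequences of games with geometrically growing stakes, stopped at the first failure.

\begin{lemma}\label{games}
Let $\zeta=\sum_{i=1}^\ell(\one_{E_i}-\theta)$, where the $E_i$ are independent events of probability $\theta$, and put $\nu=\ell\theta$. Suppose that $m>0$ and $r>1$ satisfy $\Pb(\zeta\ge m)\ge r^{-p}$. Then there is a real martingale $f$ with $f_1=0$ such that
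\begin{gather*}
\|f\|_p\ge m\,\frac{1-r^{-p}}{1-r^{-1}},\qquad\|s(f)\|_p\le(2p)^{1/p}\Big(\frac{r^2\nu}{1-r^{-2}}\Big)^{1/2},\\
\|df\|_{\ell^p(L^p)}\le r\,(2p\nu)^{1/p}.
\end{gather*}
\end{lemma}

\begin{proof}
On an atomless space, choose an event $A\subset\{\zeta\ge m\}$ of probability $r^{-p}$. Let $n=\lceil p\rceil$ and take independent copies $(\zeta_j,A_j)$, $1\le j\le n$. Let $T$ be the first $j$ for which $A_j$ fails, and $T=n$ if there is none. The martingale $f$ has terminal value $\sum_{j\le T}r^j\zeta_j$. The filtration reveals the summands of $\zeta_1,\zeta_2,\dots$ one at a time, and it reveals $A_j$ with the last summand of $\zeta_j$.

Since $\Pb(T\ge j)=r^{-p(j-1)}$,
\[
\E r^{pT}\le\sum_{j=1}^nr^{pj}\,\Pb(T\ge j)=nr^p.
\]
The upper bounds follow, because $s(f)^2\le\nu r^{2T}/(1-r^{-2})$ and $\E|\one_{E_i}-\theta|^p\le\theta$. On the event $\bigcap_jA_j$, of probability $r^{-pn}$, the terminal value is at least $m\sum_{j=1}^nr^j$. This gives the lower bound.
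\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let first $2<p\le p_0$. A long normalized simple random walk has $\|f\|_p\ge\|s(f)\|_p=S$, while $\|df\|_{\ell^p(L^p)}$ is arbitrarily small. A single difference $c(\one_E-\Pb(E))$ with $\Pb(E)$ small has $\|f\|_p=\|df\|_{\ell^p(L^p)}=D$, while $\|s(f)\|_p$ is arbitrarily small. By \eqref{Psibounds}, one of these two examples suffices.

Now let $p\ge p_0$ and $\delta=\delta_p$. By homogeneity we may assume $D=1$, and it is enough to find $f$ with
\begin{equation}\label{good}
\begin{gathered}
\|s(f)\|_p\le(1+\Ca\delta)S,\qquad\|df\|_{\ell^p(L^p)}\le1+\Ca\delta,\\
\|f\|_p\ge(1-\Ca\delta)\Psi_p(S,1).
\end{gathered}
\end{equation}
Let $u=u_*$, so that $2S^2\psi(u)=p$.

\smallskip
\emph{Case 1: $u>\delta^3p$.} Put $w=u/(1-4/p)$. Apply Lemma \ref{games} with $\ell=1$, $\theta=\nu=e^{-w}$, $m=1-\theta$ and $r=e^{w/p}$. Then $r\nu^{1/p}=1$. Using $1-e^{-y}\ge ye^{-y}$ and $\psi(u)\le ue^u$, we find
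\[
\frac{r^2\nu}{1-r^{-2}}\le\frac{p\,r^4e^{-w}}{2w}\le\frac{p}{2ue^u}\le S^2.
\]
Furthermore,
\begin{gather*}
\|f\|_p\ge\frac{(1-e^{-w})^2}{1-e^{-w/p}}\ge\frac{1-\Ca\delta}{1-e^{-u/p}},\\
\Psi_p(S,1)\le\frac1{1-e^{-u/p}}+\frac pu\,\frac{\phi(u)}{\psi(u)}\le\frac{1+(u-1)^{-1}}{1-e^{-u/p}}.
\end{gather*}
Since $\delta u\ge\log p$, this proves \eqref{good}.

\smallskip
\emph{Case 2: $u\le\delta^3p$.} Put $\nu=2\delta S^2$, so that $\nu\psi(u)=\delta p$. Let $\zeta_\infty$ be a centered Poisson variable of variance $\nu$. Under the measure $e^{u\zeta_\infty-\nu\phi(u)}d\Pb$ it has mean $m_0=\nu(e^u-1)$ and variance $\nu e^u$. Note that $um_0=\delta p+\nu\phi(u)$. Let $d=2\sqrt{\nu e^u}$. From
\[
u^2e^u=\int_0^u(y+2)ye^ydy\le(u+2)\psi(u)\le3\delta^3p\,\psi(u)
\]
we get $ud\le4\delta^2p$, and hence $d\le4\delta m_0$. Chebyshev's inequality for the new measure yields
\[
\Pb\big(\zeta_\infty>(1-4\delta)m_0\big)\ge\Pb(|\zeta_\infty-m_0|<d)\ge\tfrac34e^{-\delta p-ud}>e^{-(\delta+5\delta^2)p}.
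\]
By the Poisson limit theorem, Lemma \ref{games} applies for large $\ell$ with $\theta=\nu/\ell$, $m=(1-4\delta)m_0$ and $r=e^{\delta+5\delta^2}$. In view of \eqref{Lambda}, it gives
\begin{equation}\label{case2}
\begin{gathered}
\|s(f)\|_p\le(1+\Ca\delta)S,\qquad\|df\|_{\ell^p(L^p)}\le(1+\Ca\delta)S^{2/p},\\
\|f\|_p\ge(1-\Ca\delta)\,m_0/\delta=(1-\Ca\delta)\Lambda(u).
\end{gathered}
\end{equation}
If $S\le p$, this implies \eqref{good}, because $\Psi_p(S,1)\le1+\Lambda(u)$ and $\Lambda(u)\ge p/u\ge\delta^{-3}$.

If $S>p$, then $\Psi_p(S,1)\le(1+\delta)2\sqrt pS$ by \eqref{Psibounds}. Apply \eqref{case2} with a very large $S'$ in place of $S$, and multiply the resulting martingale by $S/S'$. Its $L^p$-norm is at least $(1-\Ca\delta)2\sqrt pS$, and its diagonal term tends to $0$ as $S'\to\infty$. So \eqref{good} holds again.
\end{proof}

\section{Proofs of the main results}

We now assemble the preceding estimates.

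\begin{proof}[Proof of Theorem \ref{main}]
Only \eqref{eq:main} remains to be shown. For $p=2$ it follows from $\|x\|_2=\|s_c(x)\|_2$ and \eqref{Psibounds}, so let $p>2$. We may assume that $x$ has finite length $N$. By \eqref{scal}, we may also assume that $dx_k=a_1y_ka_2$ with $\|y_k\|_\infty\le1$ and $\|a_1\|_{2p}^2=\|a_2\|_{2p}^2\le D$.

Let $\epsilon$ be a Rademacher variable. In $L^\infty(\{-1,1\})\otimes M_2(\M)$, with the normalized trace, consider
\[
\tilde x_n=\epsilon\otimes\begin{pmatrix}0&x_n\\x_n^*&0\end{pmatrix},\qquad a=1\otimes\begin{pmatrix}a_1a_1^*&0\\0&a_2^*a_2\end{pmatrix}.
\]
Use the algebra $1\otimes M_2(\M_1)$ at time $0$, and $L^\infty(\{-1,1\})\otimes M_2(\M_n)$ at time $n\ge1$. With $\tilde x_0=0$, the sequence $\tilde x$ is a standard martingale, and
\[
\|\tilde x_N\|_p=\|x_N\|_p,\qquad\|s(\tilde x)\|_p\le S,\qquad-a\le d\tilde x_k\le a,\qquad\|a\|_p\le D.
\]
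We rename $\tilde x$ as $x$ and put $X=\|x_N\|_p$. By symmetry, $X=2^{1/p}\|(x_N)_+\|_p$.

If $p\le p_0$, Proposition \ref{large} with $\rho=1/2$ gives $X\le\Ca(S+D)$, which suffices by \eqref{Psibounds}. So let $p\ge p_0$ and $\delta=\delta_p$. By Lemma \ref{diag}, both $\|a\|_p$ and $\|dx\|_{\ell^p(L^p)}$ are bounded by
\[
D'=(1+\Ca\delta)\max\{D,X/p^2\}.
\]
We claim that for every $u>0$,
\begin{equation}\label{allu}
\|(x_N)_+\|_p\le(1+\Ca\delta)\left\{\frac{D'}{1-e^{-u/p}}+\frac{2S^2}{D'}\frac{\phi(u)}u\right\}.
\end{equation}
For $u\le\delta^3p$ this follows from Proposition \ref{small}. For $u>\delta^3p$, apply Proposition \ref{large} with $\rho=e^{-(1-4\delta)u/p}$. By concavity, $1-\rho\ge(1-4\delta)(1-e^{-u/p})$, which controls the first term of the maximum. For the second term, note that $\delta u\ge\log p$, so
\[
e^{2\delta u}\ge p\,e^{\delta u}\ge p\,(p\,\delta u)^{1/2}\ge p\sqrt u.
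\]
Since also $\phi(u)\ge e^u/2$, we obtain
\[
2p\,\rho^{-p/2}S\le\frac{2Se^{u/2}}{\sqrt u}\le D'+\frac{S^2e^u}{D'u}\le D'+\frac{2S^2}{D'}\frac{\phi(u)}u.
\]
This proves \eqref{allu}.

Taking the infimum over $u$ and using \eqref{scal}, we get
\[
X\le(1+\Ca\delta)\,\Psi_p\big(S,\max\{D,X/p^2\}\big).
\]
If $X\le p^2D$, this is \eqref{eq:main}. Otherwise \eqref{Psibounds} gives $X\le(1+\Ca\delta)(2\sqrt pS+X/p)$, and therefore
\[
X\le(1+\Ca\delta)\,2\sqrt p\,S\le(1+\Ca\delta)\,\Psi_p(S,D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{main}, $B_p^*=(1+O(\delta_p))\Psi_p(1,1)$. For $S=D=1$, the equation $2\psi(u_*)=p$ means that $u_*-1=W((p-2)/(2e))$, and then $2e^{u_*}=(p-2)/(u_*-1)$. Hence \eqref{Lambda} gives
\[
\Psi_p(1,1)=\frac{p}{W(p/(2e))}+O(1).
\]
In particular, $B_p\le B_p^*=(1+o(1))p/\log p$. For the reverse bound take $S=1/\log p$ and $D=1$. Then $u_*=(1+o(1))\log p$ and $\Psi_p(S,1)\ge p/u_*$, while $2S+D\to1$. So \eqref{eq:lower} yields $B_p\ge(1-o(1))p/\log p$.

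The upper bounds hold with the smaller diagonal term, and the examples are commutative and satisfy the constraint with the larger one. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Inequality \eqref{bernstein} follows from \eqref{eq:main} and \eqref{Psibounds}. The optimality of the factor $2$ follows from \eqref{eq:lower} and \eqref{Psibounds} by letting $D\to0$. For \eqref{spectrum}, put $u=p/c$ and $D'=D+S\sqrt{2\phi(u)/p}$. Apply \eqref{eq:main} with $D'$ in place of $D$, and note that
\[
\Psi_p(S,D')\le2cD'+\frac{2S^2\phi(u)}{uD'}\le2cD+3cS\sqrt{2\phi(u)/p}\le2cD+5\sqrt c\,e^{p/(2c)}S.
\]

It remains to prove \eqref{JZ}. Passing to $2\times2$ matrices, we may assume that $x$ is finite and self-adjoint. By \eqref{BG}, we may assume $p\ge8$. Put $v=s_c(x)^2$, and now let
\[
S=\|v\|_{p/2}^{1/2},\qquad D=\|dx\|_{\ell^p(L^p)},\qquad Q=\Big\|\sum_kdx_k^2\Big\|_{p/2}^{1/2}.
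\]
By \eqref{bernstein}, it suffices to show that $S\le\Ca(Q+\sqrt pD)$. We may assume that $\theta=S/D\ge1$. Let $Y=\sum_k\Ec_{k-1}(dx_k^4)$. For $\lambda>0$,
\[
Y\le\lambda^2v+\sum_k\Ec_{k-1}\big(dx_k^4\one_{(\lambda,\infty)}(|dx_k|)\big),
\]
and consequently
\[
\tau\big(\one_{(2\theta^2\lambda^4,\infty)}(Y)\big)\le\tau\big(\one_{(\theta^2\lambda^2,\infty)}(v)\big)+\lambda^{-4}\sum_k\tau\big(dx_k^4\one_{(\lambda,\infty)}(|dx_k|)\big).
\]
Integrating against $p\lambda^{p-1}d\lambda$ gives $\|Y/(2\theta^2)\|_{p/4}^{p/4}\le3D^p$, so $\|Y\|_{p/4}\le4S^2D^2$. The martingale $y$ with differences $dx_k^2-\Ec_{k-1}(dx_k^2)$ satisfies $s_c(y)^2\le Y$ and $\|dy\|_{\ell^{p/2}(L^{p/2})}\le2D^2$. Applying \eqref{bernstein} to $y$ with exponent $p/2$, we conclude that
\[
S^2\le Q^2+\|y\|_{p/2}\le Q^2+\Ca\big(\sqrt p\,SD+pD^2\big).
\]
This implies the required bound on $S$.
\end{proof}

\end{document}
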